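\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SSS}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\h}{\mathrm H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\REnd}{\mathbf{R}End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
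\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\CM}{\mathsf{CM}}

\title[Representation-finite self-injective dg algebras]{The classification of representation-finite\\ self-injective dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge2$. We classify the representation-finite $d$-self-injective dg algebras over an algebraically closed field, up to quasi-isomorphism and up to derived equivalence. A basic connected one is determined by its stable Auslander-Reiten quiver and the configuration of its simple modules, with one family of exceptions. In characteristic two, for $m\ge2$, every configuration on a certain quotient of $\Z D_{(d+2)m}$ comes from exactly two dg algebras. We also prove that every $d$-simple-minded system in the stable category lifts to a simple-minded collection in the derived category. It follows that two such dg algebras are derived equivalent as soon as their stable categories are equivalent as $k$-linear categories.
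\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The classification of representation-finite self-injective algebras has three parts. Their Auslander-Reiten (AR) quivers are described by configurations \cite{R1,R2,R3,BLR}. The AR quiver determines the algebra, apart from a family of type $D_{3m}$ in characteristic two \cite{R3,BLR}. Finally, stably equivalent algebras are derived equivalent \cite{As1}, and every simple-minded system comes from the derived category \cite{As2,CKL}.

Jin \cite{J1} began a parallel theory for dg algebras. A non-positive proper dg algebra $A$ is \emph{$d$-self-injective} if $\add A=\add DA[d-1]$. It is \emph{representation-finite} if the category $\CM A$ of Cohen-Macaulay dg modules has finitely many indecomposables. Its simple modules form a configuration, in the following sense, in the stable category $\T_A=\underline{\CM}A$.

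\begin{Def}\label{Def:conf}
A set $C$ of indecomposable objects in a triangulated category $\T$ is a \emph{$(-d)$-Calabi-Yau configuration}, or just a \emph{configuration}, if
\begin{enumerate}[\rm(C1)]
\item $\dim\T(X,Y)=\delta_{X,Y}$ for $X,Y\in C$;
\item $\T(X,Y[-e])=0$ for $X,Y\in C$ and $0<e<d$;
\item each indecomposable $M$ has $\T(X,M[-e])\ne0$ for some $X\in C$ and $0\le e<d$.
\end{enumerate}
\end{Def}

The main theorem of \cite{J1} realizes each configuration in the quiver $\Z\Delta/\SSS[d]$ by some $d$-symmetric dg algebra. It does not say which other dg algebras exist, how many share an AR quiver, or when two of them are derived equivalent. We answer these questions.

Let $k$ be an algebraically closed field and $d\ge2$. We consider \emph{pairs} $(\Z\Delta/G,C)$, where $\Delta$ is a Dynkin diagram, $G$ is an infinite cyclic group of automorphisms of $\Z\Delta$, and $C$ is the image of a $G$-stable configuration in $\Db(k\Delta)$. Let $\phi$ exchange the two short arms of $D_n$. We call the quivers
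\[
\Z D_n/\langle\tau^{1-s}\phi^{s}\rangle,\qquad n=(d+2)m,\quad s=(d+1)m,\quad m\ge2,
\]
\emph{exceptional}. Each of them carries a configuration (Proposition \ref{Prop:example}).

\begin{Thm}[Theorem \ref{Thm:class}]\label{Thm:A}
Send a dg algebra to its stable AR quiver together with its set of simple modules. This gives a surjection
\[
\left\{\begin{array}{c}\text{basic connected representation-finite}\\ \text{$d$-self-injective dg algebras}\end{array}\right\}\Big/\text{quasi-isom.}
\longrightarrow \{\text{pairs }(\Z\Delta/G,C)\}/\cong .
\]
A fibre has two elements if $\operatorname{char}k=2$ and $\Z\Delta/G$ is exceptional, and one element otherwise.
\end{Thm}

We call $A$ \emph{standard} if the indecomposables of $\T_A$ form the mesh category of its AR quiver. Each fibre contains exactly one standard dg algebra. The first non-standard ones occur for $d=2$ and $\Z D_8/\langle\tau^5\rangle$, and they have two simple modules.

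Our second result concerns the quotient functor $\Db(A)\to\T_A$. We write SMS for simple-minded system, SMC for simple-minded collection and $\nu$ for the Nakayama functor.

\begin{Thm}[Theorem \ref{Thm:lift}]\label{Thm:B}
If $A$ is a representation-finite $d$-self-injective dg algebra, then every $d$-SMS in $\T_A$ is the image of a $\nu[d-1]$-stable SMC in $\Db(A)$.
\end{Thm}

This was known for $A=k\Delta\oplus D(k\Delta)[d-1]$ \cite[Theorem 7.3]{J1}. The general case gives the derived classification.

\begin{Cor}[Corollary \ref{Cor:derived}]\label{Cor:C}
For connected representation-finite $d$-self-injective dg algebras $A$ and $B$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $A$ and $B$ are derived equivalent;
\item $\T_A$ and $\T_B$ are equivalent as $k$-linear categories;
\item The stable AR quivers are isomorphic, and $A$ and $B$ are both standard or both non-standard.
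\end{enumerate}
\end{Cor}

In particular, the Auslander-Reiten conjecture on the number of simple modules holds for these dg algebras. Our methods need finite type and do not settle that conjecture in general. The table compares the non-standard algebras with the classical ones.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $d=1$ \cite{R3} & $d\ge2$\\ \hline
characteristic & $2$ & $2$\\ \hline
tree class & $D_{3m}$, $m\ge2$ & $D_{(d+2)m}$, $m\ge 2$\\ \hline
generator of $G$ & $\tau^{2m-1}$ & $\tau^{(d+1)m-1}\phi^{(d+1)m}$\\ \hline
number of simples & $m$ & $m$\\ \hline
\end{tabular}
\end{center}

Several earlier results enter the proofs. The AR quivers of finite triangulated categories were found by Xiao-Zhu \cite{XZ} and Amiot \cite{Am}, and Muro \cite{M} proved existence and uniqueness theorems for their dg enhancements. Fushimi \cite{F} realized algebraic triangulated categories with a $d$-SMS as stable categories of dg algebras, in characteristic zero. Iyama-Jin \cite{IJ} and Coelho Sim\~oes-Pauksztello-Ploog \cite{CSPP} related configurations to SMCs of $\Db(k\Delta)$. Our deformed mesh algebras are modelled on the deformed preprojective algebras of \cite{BES}, and the induction by reduction in the proof of Theorem \ref{Thm:B} comes from \cite{J1,J2}. The main new steps are a bound on the symmetries of a configuration, a proof that any two configurations can be linked through common vertices, and the computation of the deformations that the bound leaves possible.

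Section \ref{Sec:pre} collects background and recovers a dg algebra from its stable category and simple modules. Section \ref{Sec:conf} contains the combinatorics of configurations. Theorem \ref{Thm:A} is proved in Section \ref{Sec:std}, and Theorem \ref{Thm:B} and Corollary \ref{Cor:C} in Section \ref{Sec:lift}.

\section{Preliminaries}\label{Sec:pre}

\subsection{Notations}
We fix $k$ and $d\ge2$ as above and write $D$ for the $k$-dual. Triangulated categories are $k$-linear, Hom-finite and Krull-Schmidt, apart from unbounded derived categories. The extension closure of a class $\mathcal X$ is $\Filt\mathcal X$. If there is a Serre functor $\SSS$, we put $\tau=\SSS[-1]$ and $F=\SSS[d]$. A triangulated category is \emph{finite} if it has finitely many indecomposables. It is \emph{enhanced} if it is given as $\h^0$ of a pretriangulated dg category.

A \emph{$d$-SMS} is a set $C$ satisfying (C1), (C2) and $\T=\add\Filt(C,\dots,C[d-1])$. In a finite category, $d$-SMSs and configurations coincide \cite[Proposition 2.13]{CSP}. An \emph{SMC} is a set that satisfies (C1), satisfies (C2) for all $e>0$, and generates $\T$ as a thick subcategory.

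\subsection{Self-injective dg algebras}
Let $A$ be $d$-self-injective. We call $A$ \emph{basic} if $\h^0(A)$ is basic, and \emph{connected} if it is non-zero and not quasi-isomorphic to a non-trivial product. The category $\T_A=\Db(A)/\per A$ is enhanced by the dg quotient, and $\pi$ denotes the quotient functor. The autoequivalence $\theta=\nu[d-1]$ of $\Db(A)$ preserves $\add A$, so it permutes the simple modules.

\begin{Prop}[{\cite[Sections 2, 3 and 5]{J1}}]\label{Prop:Jin}
\begin{enumerate}[\rm(1)]
\item $\CM A$ consists of the objects of $\Db(A)$ with cohomology in degrees $[1-d,0]$, and $\T_A=\CM A/[\add A]$.
\item For $X,Y\in\CM A$ and $i>0$, $\pi$ induces $\Hom_{\Db(A)}(X,Y[i])\cong\T_A(X,Y[i])$.
\item $\T_A$ has Serre functor $\nu[-1]$, and the simple modules form a $d$-SMS in it.
\item A configuration in a triangulated category with a Serre functor is $F$-stable.
\end{enumerate}
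\end{Prop}

By (3), $\theta$ induces $F$. Call an SMC $\mathcal L$ of $\Db(A)$ \emph{stable} if $\theta\mathcal L=\mathcal L$. By \cite[Theorem 1.1]{SY}, any SMC $\mathcal L$ is the image of the simple modules of a basic non-positive proper dg algebra $B$, under a derived equivalence given by a bimodule. This identifies $\add B$ with the perfect objects $P$ such that $\Hom(P,\mathcal L[i])=0$ for $i\ne0$. If $\mathcal L$ is stable, then $\theta$ preserves this subcategory. So $B$ is $d$-self-injective and $\pi\mathcal L$ is a $d$-SMS.

\subsection{Finite triangulated categories}
Let $\Delta$ be a Dynkin diagram with $n$ vertices and Coxeter number $h$. We identify the indecomposables of $\DD=\Db(k\Delta)$ with the vertices of $\Z\Delta$, and call the $\tau$-orbits \emph{rows}. Fix a function $\pos$ on the vertices that increases by $1$ along arrows and by $2$ under $\tau^{-1}$. Each automorphism of $\Z\Delta$ adds a constant to $\pos$, which we call its \emph{length}. The shift $[1]$ has length $h$, and $F$ has length
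\[L=(d+1)h-2.\]
If $\DD(X,Y)\neq0$, then $0\le\pos Y-\pos X\le h-2$. In types $A$ and $E$ the group $\Aut\Z\Delta$ is generated by $\tau$ and $[1]$. In types $D$ and $E$ it equals $\langle\tau\rangle\times\Aut\Delta$.

\begin{Prop}[{\cite{R1,XZ,Am}}]\label{Prop:cover}
Let $\T$ be a finite triangulated category that is non-zero and not a product. Its AR quiver is $\Z\Delta/G$ with $\Delta$ Dynkin and $G$ infinite cyclic. The projection $X\mapsto\bar X$ extends to a covering functor on the mesh category which sends the arrows leaving a vertex to the components of a left almost split map. In particular $\T(\bar X,\bar Y)\cong\bigoplus_{g\in G}\DD(X,gY)$.
\end{Prop}

For $\Delta=A_1$ this means that $\T$ is semisimple and $[1]$ permutes its indecomposables cyclically. The covering functor takes the socle of $\DD(X,-)$ to the socle of $\T(\bar X,-)$. So the projection commutes with $\SSS$, and hence with $[1]=\SSS\tau^{-1}$. Therefore \emph{the configurations in $\T$ are the images of the $G$-stable configurations in $\DD$}.

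\begin{Prop}[Muro \cite{M}]\label{Prop:Muro}
Let $\Lambda$ be a basic self-injective algebra.
\begin{enumerate}[\rm(1)]
\item $\proj\Lambda$ underlies an enhanced triangulated category if and only if $\Omega^3_{\Lambda^{\rm e}}(\Lambda)$ is stably isomorphic to an invertible bimodule.
\item If $\Lambda$ is connected and not semisimple, this enhanced category is unique up to quasi-equivalence.
\item If $\Lambda$ is semisimple, each permutation of the indecomposables is the shift of an enhanced structure, unique up to quasi-equivalence.
\end{enumerate}
\end{Prop}

The condition in (1) holds if $\Omega^3$ permutes the simple $\Lambda$-modules \cite{GSS}, \cite[Section 2]{Ha}.

\subsection{Recovering a dg algebra from its simple modules}
In characteristic zero, the existence part of the next result is due to Fushimi \cite{F}. We need all characteristics and uniqueness, so we include a proof. It rests on the same idea of keeping the positive part of an extension algebra.

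\begin{Prop}\label{Prop:real}
Let $C$ be a finite $d$-SMS in an enhanced triangulated category $\T$. Up to quasi-isomorphism, there is a unique basic $d$-self-injective dg algebra $A$ with a quasi-equivalence $\T_A\simeq\T$ sending the simple modules to $C$.
\end{Prop}

\begin{proof}
Let $\widehat E$ be a strictly unital minimal $A_\infty$-model of the full dg subcategory on $C$. Let $E$ be the span of the identities and the morphisms of positive degree. On arguments of positive degree, $m_r$ has degree at least $2$. So $E$ is an $A_\infty$-subcategory. Let $\mathcal C$ be the homotopy category of twisted complexes over $E$, and let $\pi:\mathcal C\to\T$ be the induced functor.

The set $C$ is an SMC in $\mathcal C$, so it defines a bounded $t$-structure. Put $\mathcal W=\mathcal C^{[1-d,0]}$. By (C1) and (C2), $\widehat E/E$ lies in degrees $\le-d$. Hence for $U,V\in\mathcal W$ the cone of $\RHom(U,V)\to\RHom(\pi U,\pi V)$ lies in degrees $\le-1$, and
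\begin{equation}\label{eq:window}
\mathcal C(U,V[i])\to\T(\pi U,\pi V[i])\ \text{ is surjective for $i=0$ and bijective for $i>0$.}
\end{equation}
So $\pi\mathcal W$ is closed under summands and extensions, and $\pi\mathcal W=\T$.

For $S\in C$ choose $U\in\mathcal W$ with $\pi U[1]\cong S$. Lifting this isomorphism gives a triangle $U\to P_S\to S\to U[1]$ with $P_S\in\mathcal W$ and $\pi P_S=0$. The map $P_S\to S$ is non-zero, because $S$ is not a summand of $U[1]$. Let $P$ be the basic object with the same summands as $\bigoplus_SP_S$. By \eqref{eq:window} and the $t$-structure,
\begin{equation}\label{eq:projinj}
\mathcal C(P,S[i])=0=\mathcal C(S[d-1],P[i])\qquad(S\in C,\ i\ne0).
\end{equation}
Thus $\h^0P$ is a projective generator of the heart, $A=\REnd(P)$ is non-positive, proper and basic, and $\RHom(P,-):\mathcal C\to\Db(A)$ sends $C$ to the simple modules. This functor is bijective on morphisms starting in $\thick P$. Every object receives a map from $\thick P$ whose cone lies in arbitrarily low degrees. So the functor is fully faithful, and hence an equivalence.

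The second equality in \eqref{eq:projinj} gives $A\in\add DA[d-1]$. Counting summands shows that $A$ is $d$-self-injective. The induced functor $\T_A\to\T$ is dense. It is fully faithful by \eqref{eq:window} and Proposition \ref{Prop:Jin}(2), since every object of $\T_A$ has the form $V[1]$ with $V\in\CM A$.

Let $B$ be another such dg algebra, and let $E_B$ be a minimal model of the dg category of its simple modules. The quotient functor gives a strictly unital $A_\infty$-functor $E_B\to\widehat E$. Its components have positive degree on arguments of positive degree, so it lands in $E$. By Proposition \ref{Prop:Jin}(2) it is an isomorphism onto $E$. We obtain a quasi-equivalence $\Db(B)\simeq\mathcal C$ preserving the simple objects. It sends $B$ to $P$, by the first equality in \eqref{eq:projinj}. So $B$ is quasi-isomorphic to $A$.
\end{proof}

By uniqueness, a product decomposition of $\T_A$ comes from one of $A$. So Proposition \ref{Prop:cover} applies to $\T_A$ whenever $A$ is connected and representation-finite.

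\section{Symmetries of Calabi-Yau configurations}\label{Sec:conf}

All configurations in this section lie in $\DD=\Db(k\Delta)$. We say that $C$ and $C'$ are \emph{linked} if $C\cap\tau^aC'[b]\ne\emptyset$ for some $a,b\in\Z$. We prove two statements. The first controls standardness and the second controls lifting.

\begin{Prop}\label{Prop:short}
Suppose an automorphism $g$ of length $\ell>0$ preserves a configuration. Then $\ell\ge3$ and $2\ell>h-4$. Moreover $\ell>h-4$, unless $g=\tau^{-r}\gamma$ and one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\Delta=D_{(d+2)m}$ with $m\ge2$, $r=(d+1)m-1$ and $\gamma\in\{1,\phi\}$;
\item $\Delta=E_7$, $d=3$, $r=5$ and $\gamma=1$;
\item $\Delta=E_8$, $d=2$, $r=11$ and $\gamma=1$.
\end{enumerate}
\end{Prop}

\begin{Prop}\label{Prop:link}
Let $H\subset\Aut\Z\Delta$ be a subgroup containing $F$. Two $H$-stable configurations are either linked, or both linked to a third $H$-stable configuration.
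\end{Prop}

\subsection{Configurations and the arms of $\Delta$}
The subcategory $\mathcal F=\DD^{\le0}\cap F(\DD^{\ge1})$ is a fundamental domain for $F$. It contains the $k\Delta$-modules and is contained in $\DD^{[-d,0]}$. Configurations in $\DD$ correspond to $d$-SMSs in $\DD/F$, so \cite[Theorem 1.2]{IJ} takes the following form (see also \cite{CSPP}).

\begin{Prop}\label{Prop:IJ}
The map $C\mapsto C\cap\mathcal F$ is a bijection from configurations to SMCs of $\DD$ contained in $\mathcal F$. In particular a configuration consists of $n$ orbits under $F$, and its classes span $K_0(\DD)$.
\end{Prop}

If $C$ is $F$-stable and satisfies (C1), Serre duality gives
\begin{equation}\label{eq:d}
\DD(X,Y[-d])\cong D\DD(Y,FX)=0\qquad(X,Y\in C,\ Y\ne FX).
\end{equation}

\begin{Lem}\label{Lem:count}
An $F$-stable set $C$ that satisfies {\rm(C1)} and {\rm(C2)} and consists of $n$ orbits is a configuration.
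\end{Lem}

\begin{proof}
For $X,Y\in C\cap\mathcal F$ we have $\DD(X,Y[-e])=0$ for all $e>0$, by (C2), \eqref{eq:d} and $\mathcal F\subset\DD^{[-d,0]}$. Write $X=M[a]$ and $Y=N[b]$ with modules $M,N$. Suppose $X\neq Y$ and $\DD(X,Y[e])\ne0$. Then $e\ge1$. So either $a>b$, or $a=b$ and $\Ext^1(M,N)\ne0$, in which case $\pos M>\pos N$. Hence $C\cap\mathcal F$ can be ordered into an exceptional sequence of length $n$, and this generates $\DD$ \cite{CB}. Now apply Proposition \ref{Prop:IJ}.
\end{proof}

An \emph{arm} of $\Delta$ is a path $v_1,\dots,v_a$ in which $v_1$ is an end vertex and $v_2,\dots,v_{a-1}$ have valency two. The last vertex may be the branch vertex.

\begin{Lem}\label{Lem:arm}
If a configuration contains a shift of an object in the row of some $v_i$, then it contains a shift of an object in the row of $v_1$.
\end{Lem}

\begin{proof}
We use induction on $i$. After shifting the configuration $C$, we may assume that it contains $X$ in the row of $v_i$, with $i\ge2$. Let $M\to\cdots\to X$ be the sectional path starting in the row of $v_1$. By (C3) there are $Z\in C$ and $0\le e<d$ with $\DD(Z,M[-e])\ne0$. Comparing positions gives $Z\ne X$, so $\DD(Z,X[-e])=0$.

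Suppose $Z$ is not a shift of an object in the rows of $v_1,\dots,v_{i-1}$. Then $\DD(Z[e],-)$ sends the AR triangles ending in these rows to short exact sequences. Therefore
\[\dim\DD(Z,X[-e])=\sum_{t=0}^{i-1}\dim\DD(Z,\tau^{-t}M[-e])>0,\]
a contradiction. So the induction hypothesis applies to $Z$.
\end{proof}

\subsection{Proofs of Propositions \ref{Prop:short} and \ref{Prop:link}}
If $H$ contains $F$, the lengths of its elements form a group $(L/j)\Z$ for a unique positive divisor $j=j(H)$ of $L$.

\begin{Lem}\label{Lem:j}
Suppose $H$ preserves a configuration $C$. Then $j$ divides $n$, and the following hold.
\begin{enumerate}[\rm(1)]
\item In type $A$, $j$ divides $d-1$. In type $D$, $j$ divides $d+2$.
\item In type $E_6$, $j=1$. In type $E_8$, $j\ne8$.
\item In type $E$ with $j>1$, $C$ meets the row of the end of the longest arm.
\end{enumerate}
\end{Lem}

\begin{proof}
The map $\pos:C/F\to\Z/L$ is $H$-equivariant, and every $H$-orbit in $\Z/L$ has $j$ elements. So $j$ divides $|C/F|=n$. In type $A$ we have $L\equiv d-1\pmod n$. In the other types all lengths are even, so $j$ divides $L/2$. For $D_n$ we have $L/2\equiv-(d+2)\pmod n$, and for $E_6$ we have $L/2=6d+5$. This proves (1) and the claim for $E_6$.

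For $E_7$ and $E_8$ we have $[1]=\tau^{-h/2}$ and $H=\langle\tau^r\rangle$, where $jr=L/2\equiv-1\pmod{h/2}$. Put $\Sigma(X)=\{t\mid\DD(X,\tau^{-t}X)\ne0\}$, regarded as a subset of $\Z/(h/2)$. By (C1), (C2) and \eqref{eq:d},
\begin{equation}\label{eq:res}
X,\ \tau^{-t}X\in C\ \text{ and }\ 0<t<L/2\quad\Longrightarrow\quad t\notin\Sigma(X).
\end{equation}
Let $a$, $c$ and $u$ be the ends of the longest, middle and shortest arms, and let $c'$ be the neighbour of $c$. Knitting gives the following information on the corresponding rows.
\[
\begin{array}{ll}
E_7:& 3\in\Sigma(c),\quad 2\in\Sigma(u);\\[2pt]
E_8:& \Sigma(a)=\{0,5,9,14\},\quad \Sigma(c)=\{0,3,5,6,8,9,11,14\},\quad 7\in\Sigma(c')\cap\Sigma(u).
\end{array}
\]

Let $\Delta=E_7$ and $j=7$. Then $r\equiv5\pmod 9$, and the residues of $r,2r,\dots,6r$ include $2$ and $3$. So $C$ misses the rows of $c$ and $u$. By Lemma \ref{Lem:arm} it meets the row of $a$.

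Let $\Delta=E_8$ and $j>1$. Then $\tau^{-L/4}\in H$ and $L/4\equiv7\pmod{15}$, so $C$ misses the rows of $c'$ and $u$. Suppose $C$ lies in the row of $c$. It then contains eight objects $\tau^{-t_i}X$ with $0=t_1<\dots<t_8<L/2$. By \eqref{eq:res}, all the differences $t_{i'}-t_i$ with $i<i'$ have residues in $\{1,2,4,7,10,12,13\}$. So $t_2,\dots,t_8$ represent each of these seven residues once. But $1$ and $7$ differ by $\pm6$, which is not in the list. Hence $C$ meets the longest arm, and by Lemma \ref{Lem:arm} it meets the row of $a$.

If moreover $j=8$, then $r\equiv-2$ and $5r\equiv5\in\Sigma(a)$. This contradicts \eqref{eq:res}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:short}]
Apply Lemma \ref{Lem:j} to $H=\langle g,F\rangle$. The length $\ell$ is a multiple of $L/j$. In type $A$ we get $\ell\ge L/(d-1)>h$. In the other types, $j\le d$ gives $\ell\ge L/d>h$. Assume that $j>d$.

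In type $D$ this forces $j=d+2$, $n=(d+2)m$ and $L/j=2r$, where $r=(d+1)m-1=n-1-m\ge2$. Since $h-4=2n-6$, we have $4r>h-4$, and $2r\le h-4$ holds exactly when $m\ge2$.

In type $E_7$ we have $L/2j=(9d+8)/7\in\{5,14,\dots\}$ and $h-4=14$. In type $E_8$ we have $j=4$, so $d=2$, $L/j=22$ and $h-4=26$. This leaves the cases (b) and (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:link}]
Let $C$ and $C'$ be $H$-stable. In type $A$ both meet the boundary rows by Lemma \ref{Lem:arm}. These rows form one orbit under $\langle\tau,[1]\rangle$, so $C$ and $C'$ are linked.

In type $D$, call a vertex \emph{low} if $\phi$ fixes it and \emph{high} otherwise. The classes of low vertices are $\phi$-invariant, so they do not span $K_0(\DD)$. Hence $C$ and $C'$ contain high vertices. For odd $n$ these form one orbit under $\langle\tau,[1]\rangle$, and we are done. For even $n$ we are done unless each of $C,C'$ meets only one of the two high rows. The Coxeter transformation then has a two-dimensional $(-1)$-eigenspace, so no single row spans $K_0(\DD)$. Thus $C$ and $C'$ both contain low vertices, and they are linked by Lemma \ref{Lem:arm}.

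In type $E$ with $j>1$, use Lemma \ref{Lem:j}(3). If $j=1$, then $H\subset\langle F\rangle\times\Aut\Delta$. Give $\Delta$ an alternating orientation, and let $C_0$ be the union of the $F$-orbits of the simple modules. This is an $H$-stable configuration by Proposition \ref{Prop:IJ}. For each vertex $i$ it contains the projective module $P_i$ or the injective module $\tau P_i[1]$. So $C_0$ is linked to every configuration.
\end{proof}

\subsection{Configurations on the exceptional quivers}
Let $\Delta=D_n$ and $N=n-1$. Label the high vertices $X_p^{\pm}$ and the vertices in the end row of the long arm $M_p$, where $p\in\Z$, so that
\[\phi X_p^\epsilon=X_p^{-\epsilon},\qquad\tau^{-1}X_p^\epsilon=X_{p+1}^{-\epsilon},\qquad\tau^{-1}M_p=M_{p+1},\]
and so that there is a sectional path from $M_p$ to $X_p^\epsilon$. Then $X_p^\epsilon[1]=X_{p+N}^{-\epsilon}$ and $M_p[1]=M_{p+N}$. The non-zero Hom spaces between these objects are one-dimensional, and they are
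\begin{equation}\label{eq:Dhom}
X_p^\epsilon\to X_q^\epsilon\ \ (0\le q-p<N),\qquad M_p\to X_p^\epsilon,\qquad X_p^\epsilon\to M_{p+N-1},\qquad M_p\to M_p,\ M_{p+N-1}.
\end{equation}

\begin{Prop}\label{Prop:example}
Let $n=(d+2)m$, $r=(d+1)m-1$ and $g=\tau^{-r}\phi^{r+1}$, with $m\ge2$. The $g$-orbits of $X_0^+$ and of $M_{dm},\dots,M_{r-1}$ form a configuration.
\end{Prop}

\begin{proof}
We have $gX_p^\epsilon=X_{p+r}^{-\epsilon}$, $N=r+m$ and $g^{d+2}=F$. So our set consists of $(d+2)m=n$ orbits under $F$. By Lemma \ref{Lem:count} it suffices to check (C1) and (C2). Let $0\le e<d$.

The object $g^iX_0^+[-e]$ has index $(i-e)r-em$, and it has sign $+$ only if $i-e$ is even. The index is negative if $i\le e$, unless $i=e=0$. It is at least $N$ if $i\ge e+2$. So there are no unwanted maps between the high vertices.

By \eqref{eq:Dhom}, a non-zero map $M_p\to g^iX_0^+[-e]$ requires $p\equiv-em\pmod r$, and a non-zero map $g^iX_0^+\to M_p[-e]$ requires $p\equiv(e+1)m-1$. These residues lie in $[0,dm-1]$, whereas $p$ has residue in $[dm,r-1]$.

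A non-zero non-invertible map $M_p\to M_q[-e]$ requires $q-p\equiv em$ with $e>0$, or $q-p\equiv(e+1)m-1$. These residues lie in $[m-1,dm-1]$, whereas $q-p$ has residue in $[0,m-2]\cup[dm+1,r-1]$.
\end{proof}

\section{Standard and non-standard dg algebras}\label{Sec:std}

Throughout this section, $G=\langle g\rangle$ preserves a configuration, $g$ has length $\ell>0$, and $Q=\Z\Delta/G$. We prove the following form of Theorem \ref{Thm:A}.

\begin{Thm}\label{Thm:class}
Let $C$ be a configuration in $Q$. Up to quasi-isomorphism there is exactly one standard basic $d$-self-injective dg algebra with pair $(Q,C)$. There is exactly one non-standard one if $\operatorname{char}k=2$ and $Q$ is exceptional, and there is none otherwise.
\end{Thm}

We first determine the possible additive categories. Then we show that all automorphisms of $Q$ act on their enhancements.

\subsection{Deformed mesh algebras}
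Let $J$ be the arrow ideal of $kQ$, and let $\rho_X$ be the sum of the paths of length two from $\tau X$ to $X$. The mesh algebra $\Lambda_0=kQ/(\rho_X)$ is graded by path length, with top degree $h-2$. Given a family $f=(f_X)$, where $f_X$ is a combination of paths of length $2+\ell$ from $\tau X$ to $X$, put
\[\Lambda_f=kQ/(\rho_X+f_X,\ J^{h-1}).\]
If $\ell>h-4$, then $\Lambda_f=\Lambda_0$.

\begin{Lem}\label{Lem:flat}
We have $\gr\Lambda_f=\Lambda_0$ for the radical filtration. The category $\proj\Lambda_f$ underlies an enhanced triangulated category with AR quiver $Q$.
\end{Lem}

\begin{proof}
For $A_1$ use Proposition \ref{Prop:Muro}(3). Let $h\ge3$. Consider the completed path algebra modulo the closed ideal generated by the $\rho_X+f_X$. Its associated graded algebra is a quotient of $\Lambda_0$. So $J^{h-1}$ vanishes in it, and it equals $\Lambda_f$. The indecomposable projectives therefore fit into exact sequences
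\begin{equation}\label{eq:mesh}
P_{\tau X}\longrightarrow\bigoplus_{Y\to X}P_Y\longrightarrow\rad P_X\longrightarrow0.
\end{equation}
For $a_X(i)=\dim P_X/\rad^{i+1}P_X$ we get the Golod-Shafarevich inequality
\[a_X(i)\ge1+\sum_{Y\to X}a_Y(i-1)-a_{\tau X}(i-2)\qquad(i\geq 0).\]
For $f=0$, the AR triangles of $\DD$ show that the kernel of the first map in \eqref{eq:mesh} is the socle, which lies in degree $h-2$. So for $f=0$ equality holds when $i\le h-1$. The numbers $a_X(i)$ for $\Lambda_f$ are at most those for $\Lambda_0$. By induction on $i$ they are equal, and hence $\gr\Lambda_f=\Lambda_0$.

It follows that, on either side, the indecomposable projectives of $\Lambda_f$ have simple and pairwise non-isomorphic socles. So $\Lambda_f$ is self-injective. By dimension, the kernel of the first map in \eqref{eq:mesh} is simple. Thus $\Omega^3$ permutes the simple modules, and Proposition \ref{Prop:Muro}(1) applies. The AR quiver is read off from \eqref{eq:mesh}.
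\end{proof}

\begin{Lem}\label{Lem:present}
Every finite triangulated category with AR quiver $Q$ is additively equivalent to $\proj\Lambda_f$ for some $f$.
\end{Lem}

\begin{proof}
Let $\Lambda$ be the endomorphism algebra of a basic additive generator, and represent the arrows of $Q$ by irreducible maps. The AR triangle ending in $X$ gives a relation from $\tau X$ to $X$ in which all terms of $\rho_X$ have non-zero coefficients. The remaining terms have lengths $2+i\ell$ with $i\ge1$.

We make the quadratic part equal to $\rho_X$. Treat the vertices $X$ in order of increasing distance from the centre of the tree $\Delta$; this distance is $G$-invariant. Scale the relation so that the term passing towards the centre, if there is one, has coefficient $1$. Each other term is $\tau X\to Y\to X$ with $Y$ farther out, and we rescale the arrow $Y\to X$. The only other quadratic part containing this arrow is the one at $\tau^{-1}Y$, which is treated later.

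Now $\gr\Lambda$ is a quotient of $\Lambda_0$, so $J^{h-1}$ vanishes in $\Lambda$. The terms with $i\ge2$ lie in $J^{h-1}$ by Proposition \ref{Prop:short}. So $\Lambda$ is a quotient of some $\Lambda_f$. Both algebras have dimension $\dim\Lambda_0$, by Proposition \ref{Prop:cover} and Lemma \ref{Lem:flat}.
\end{proof}

\subsection{Twisted traces on preprojective algebras}
Assume now that we are in one of the cases (a), (b), (c) of Proposition \ref{Prop:short}. So $g=\tau^{-r}\gamma$ and $\ell=2r$. Put $s=r+1$.

Consider a substitution $\alpha\mapsto\alpha+\xi(\alpha)$, where $\xi(\alpha)$ is a combination of paths of length $1+\ell$ parallel to the arrow $\alpha$. It sends $\rho+f$ to $\rho+f+\delta\xi$ modulo $J^{2+2\ell}$, where $\delta\xi$ is linear in $\xi$. Let $V$ be the quotient of $\bigoplus_X\Lambda_0(\tau X,X)_{2+\ell}$ by all the $\delta\xi$.

\begin{Lem}\label{Lem:V}
Up to isomorphism, $\Lambda_f$ depends only on the subspace of $V$ spanned by the class $[f]$. It is isomorphic to $\Lambda_0$ if and only if $[f]=0$.
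\end{Lem}

\begin{proof}
We have $J^{2+2\ell}\subset J^{h-1}$. So changing $f$ by an element of the ideal $(\rho_X)$ does not change $\Lambda_f$, and changing it by $\delta\xi$ gives an isomorphic algebra. Multiplying all arrows by $c\in k^\times$ replaces $f$ by $c^\ell f$.

Conversely, let $\Lambda_0\to\Lambda_f$ be an isomorphism. After composing with an inner automorphism and a graded automorphism of $\Lambda_0$, we may assume that it fixes the vertices and induces the identity on $\gr\Lambda_f=\Lambda_0$. It then sends $\alpha$ to $\alpha+\xi(\alpha)$ plus longer paths. The image of $\rho$ is $\delta\xi-f$, so $[f]=0$.
\end{proof}

Let $\Pi$ be the preprojective algebra of $\Delta$ for an alternating orientation, with paths composed from left to right. Its relation at a vertex is the sum of the $2$-cycles at that vertex.

\begin{Lem}\label{Lem:trace}
$V$ is isomorphic to the quotient of $\bigoplus_i e_i\Pi_{2s}e_{\gamma i}$ by the relations $\alpha w=w\gamma(\alpha)$, where $\alpha$ is an arrow and $w$ is a path.
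\end{Lem}

\begin{proof}
Write $[w]_t$ for a path $w$ from $i$ to $\gamma i$, lifted to $\Z\Delta$ so that it starts in position $t$. The parity of $t$ is determined by $i$. Then $V$ is spanned by the $[w]_t$, subject to the relations of $\Pi$ and to
\[[w]_t=[\gamma w]_{t+2r},\qquad[\alpha w]_t=-[w\gamma(\alpha)]_{t+1}.\]
The first relation comes from $G$, and the second from $\delta$. Applying the second $2s$ times gives $[w]_t=[\gamma w]_{t+2s}$. As $2s-2r=2$, the class $[w]_t$ does not depend on $t$. Multiplying $[w]_t$ by $(-1)^t$ removes the sign. The first relation is then a consequence of the second.
\end{proof}

\begin{Prop}\label{Prop:V}
We have $\dim V=1$ if $\operatorname{char}k=2$ and $Q$ is exceptional, and $V=0$ otherwise.
\end{Prop}

\begin{proof}
In cases (b) and (c), $V$ is the part of $\Pi/[\Pi,\Pi]$ in degree $12$ and $24$ respectively. By \cite[Theorem 13.1.1]{Sch}, for $E_8$ over $\Z$ this group vanishes in all positive degrees other than $4,6,8,10,16,18,28$. The preprojective algebra of $E_7$ is a quotient of that of $E_8$. So $V=0$ in both cases.

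Consider case (a), where $2\le s\le n-2$. Here $Q$ is exceptional exactly when $\gamma=\phi^s$. Let $b$ be the branch vertex. Let $x,y$ be the $2$-cycles at $b$ through the short arms, and let $z$ be the one into the long arm. Then $x^2=y^2=0$ and $z=-x-y$. We call $\alpha w\mapsto w\gamma(\alpha)$ a \emph{rotation}.

\emph{Upper bound.} A cycle within the long arm equals in $\Pi$, up to sign, a power of a $2$-cycle. Rotations and the relations of $\Pi$ move this power to the end of the arm, where it vanishes. So all such cycles, including $z^s$, are zero in $V$.

Every other path can be rotated to start at $b$, and is then a polynomial in $x$ and $y$. Thus $V$ is spanned by the alternating words $w_x=xyx\cdots$ and $w_y=yxy\cdots$ with $s$ letters, and $w_x+w_y=\pm z^s=0$ in $V$. If $\gamma\ne\phi^s$, moving the first letter of either word to the end produces a repeated letter, so $V=0$. If $\gamma=\phi^s$, it turns $w_x$ into $w_y$, so $2w_x=0$.

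\emph{Lower bound.} Let $\gamma=\phi^s$ and $\operatorname{char}k=2$. We define a function $\lambda$ on the paths of length $2s$ from any vertex $i$ to $\gamma i$. If the path avoids $b$, put $\lambda=0$. Otherwise rotate it to start at $b$ and cut it at its visits to $b$. Replace the excursions into the short arms by $x$ and $y$, and each excursion of length $2a$ into the long arm by $(x+y)^a$. Let $\lambda$ be the sum of the coefficients of $w_x$ and $w_y$ in the resulting element of $k\langle x,y\rangle/(x^2,y^2)$.

For a letter $c$ and a word $w$ with $s-1$ letters, $cw$ is alternating if and only if $w\gamma(c)$ is. So $\lambda$ is well defined and invariant under rotation. It vanishes on paths inside the long arm, since $(x+y)^s=w_x+w_y$.

We check that $\lambda$ kills the relations of $\Pi$. This is immediate at $b$ and at the ends of the short arms. At an inner vertex of the long arm, the two terms of the relation give the same power of $x+y$, so they cancel. A path containing the $2$-cycle at the end of the long arm either avoids $b$, or contains an excursion of length at least $2(n-2)\ge2s$. In both cases it stays in the long arm. So $\lambda$ is a linear form on $V$, and $\lambda(w_x)=1$.
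\end{proof}

\subsection{Proof of Theorem \ref{Thm:class}}
Proposition \ref{Prop:Muro} gives no control over the effect of a quasi-equivalence on objects. The next lemma supplies it. The functor used in type $D$ is a periodic version of the twists of \cite{ST,BPP}.

\begin{Lem}\label{Lem:aut}
If $\T=\T_A$ has AR quiver $Q$, then every automorphism of the translation quiver $Q$ is induced by a quasi-equivalence $\T\to\T$.
\end{Lem}

\begin{proof}
An automorphism of $Q$ lifts to an automorphism of $\Z\Delta$ normalizing $G$ \cite{R1}. The lift commutes with $g$, since conjugation preserves length. The functors $[1]$ and $\tau=\nu[-2]$ are quasi-equivalences, which settles types $A$ and $E$.

In type $D$ write $g=\tau^{-r}\gamma$, where $r\ge2$. If $\gamma\ne1$, its centralizer in $\Aut\Delta$ is $\langle\gamma\rangle$, and $\gamma$ acts on $Q$ as $\tau^r$. So let $\gamma=1$. It suffices to realize $\phi$, because for $D_4$ any arm can serve as the long arm. We use the notation of \eqref{eq:Dhom}, and write $\mathcal M$ for the finite set of images in $\T$ of the $M_p$.

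Choose an object $M$ in each $[1]$-orbit of $\mathcal M$, and a cocycle $\beta$ representing an isomorphism $M\cong M[p]$ with $p>0$ minimal. The free algebra $k[\beta]$ acts on $M$. The dg module $\RHom(M,X)$ is a finite sum of shifts of $k[\beta^{\pm1}]$, and $k[\beta^{\pm1}]\otimes^{\mathbf L}_{k[\beta]}M\cong M$. So the sum over the orbits of the functors $\RHom(M,-)\otimes^{\mathbf L}_{k[\beta]}M$ is a quasi-functor $\Phi:\T\to\T$. Taking the cone of evaluation gives a quasi-functor $\Theta$ with functorial triangles
\[\Phi X=\bigoplus_{M\in\mathcal M}\T(M,X)\otimes M\longrightarrow X\longrightarrow\Theta X\longrightarrow\Phi X[1].\]

By \eqref{eq:Dhom}, the maps within $\mathcal M$ are spanned by the identities and the socle maps $\sigma:M\to\SSS M$, and $\sigma^2=0$. So $\Phi M=M\oplus\SSS^{-1}M$, and $\Theta M[-1]=\SSS^{-1}M$ embeds in it by $(-\sigma,1)$. In particular $\Theta M=\tau^{-1}M$. The map $\Phi(\sigma)$ is the identity on the summand $M$ and zero on $\SSS^{-1}M$. Its composite with this embedding is non-zero, so $\Theta(\sigma)\ne0$. Hence $\Theta$ is fully faithful on $\mathcal M$.

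The set $\mathcal M$ is closed under shifts. It is a spanning class, because every indecomposable is joined to it by sectional paths in both directions. Finite-dimensional cohomological functors on $\T$ are representable, so $\Theta$ has both adjoints. An exact functor with both adjoints that is fully faithful on a spanning class is fully faithful \cite[Theorem 2.3]{Br}. As $\T$ is finite, $\Theta$ is an equivalence.

Since $\Theta$ acts on $\mathcal M$ as $\tau^{-1}$, it acts on $Q$ as $\tau^{-1}$ or as $\tau^{-1}\phi$. Let $X=X_0^+$, so that $\Phi X=M_0$. The path of length two from $X$ to $X_1^+$ is not in $\rad^3$. It factors through $X\to\Theta X$, because $\T(M_0,X_1^+)=0$. On the other hand $\T(X,\tau^{-1}X)\subset\rad^3$, by Lemmas \ref{Lem:flat} and \ref{Lem:present}. So $\Theta X\not\cong\tau^{-1}X$, and $\tau\Theta$ induces $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:class}]
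By Proposition \ref{Prop:short}, Lemma \ref{Lem:V} and Proposition \ref{Prop:V}, the algebras $\Lambda_f$ fall into two isomorphism classes if $\operatorname{char}k=2$ and $Q$ is exceptional. Otherwise they are all isomorphic to $\Lambda_0$. For each class, Lemma \ref{Lem:flat} gives an enhanced category with AR quiver $Q$. The configuration $C$ is a $d$-SMS in it, so Proposition \ref{Prop:real} gives a dg algebra with pair $(Q,C)$.

Let $A$ and $B$ be basic with pair $(Q,C)$, and suppose they are both standard or both non-standard. By Lemma \ref{Lem:present}, $\T_A$ and $\T_B$ are additively equivalent. Proposition \ref{Prop:Muro} gives a quasi-equivalence $\T_B\simeq\T_A$. By Lemma \ref{Lem:aut} we may assume that it induces the identity on $Q$. It then preserves the simple modules, so $A$ and $B$ are quasi-isomorphic by Proposition \ref{Prop:real}.
\end{proof}

\section{Lifting simple-minded systems}\label{Sec:lift}

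We call a configuration in $\T_A$ \emph{liftable} if it is the image of a stable SMC of $\Db(A)$.

\begin{Thm}\label{Thm:lift}
If $A$ is a representation-finite $d$-self-injective dg algebra, then every configuration in $\T_A$ is liftable.
\end{Thm}

\subsection{Reduction at a set of simple modules}
For $d$-symmetric dg algebras, the next proposition follows from the compatibility of SMC reduction and SMS reduction proved in \cite{J2}. We give an argument for the self-injective case.

\begin{Prop}\label{Prop:red}
Let $R$ be a $\theta$-stable set of simple $A$-modules. Let $P\in\add A$ be the sum of the projective covers of the other simple modules, and put $A'=\REnd(P)$. Then $A'$ is $d$-self-injective, and $\T_{A'}$ is additively equivalent to a full subcategory of $\T_A$. If every configuration in $\T_{A'}$ is liftable, then so is every configuration in $\T_A$ containing $R$.
\end{Prop}

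\begin{proof}
We have $\theta P\cong P$, so $A'$ is $d$-self-injective. By Serre duality, $\thick P$ and $\thick R$ are orthogonal in both directions. The functor $q=\RHom(P,-)$ identifies $\Db(A)/\thick R$ with $\Db(A')$ \cite[Proposition 3.9]{J2}. It commutes with the Nakayama functors, since
\[q(\nu X)\cong D\RHom(X,P)\cong D\RHom(qX,A').\]
Put
\[\mathcal Z=\{X\in\Db(A)\mid\Hom(R[i],X)=0=\Hom(X,R[-i])\text{ for all }i\ge0\}.\]
The category $\Filt R$ is the module category of a finite-dimensional quotient of $\h^0(A)$. So finite-dimensional left exact functors on it are representable. This gives the approximations required in \cite[Theorem 3.1 and Lemma 3.4]{J2}, and those results say the following.
\begin{itemize}
\item The restriction $q:\mathcal Z\to\Db(A')$ is an additive equivalence. We write $\iota$ for its inverse.
\item If $\mathcal L'$ is an SMC of $\Db(A')$, then $R\cup\iota\mathcal L'$ is an SMC of $\Db(A)$.
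\item For $M\in\Db(A')$ and $i\ge1$ there is a triangle
\begin{equation}\label{eq:shift}
U\to(\iota M)[i]\to\iota(M[i])\to U[1],\qquad U\in\Filt(R,\dots,R[i-1]).
\end{equation}
\end{itemize}

The cone of a map from $\thick P$ to $\mathcal Z$ lies in $\mathcal Z$. So $\iota$ preserves morphisms with perfect cone, and $\pi\iota$ induces an additive functor $\Psi:\T_{A'}\to\T_A$.

\emph{The functor $\Psi$ is fully faithful.} Let $X\in\mathcal Z$ with $qX\in\CM A'$. The cohomology of $X$ outside $[1-d,0]$ lies in $\Filt R$. Looking at the highest and lowest cohomology shows that it vanishes. Thus $\iota(\CM A')=\mathcal Z\cap\CM A$. If $Y$ lies in this category, its projective cover is in $\add P$, because $\Hom(Y,R)=0$. So a map to $Y$ that factors through $\add A$ also factors through $\add P$. The claim follows from Proposition \ref{Prop:Jin}(1).

\emph{The essential image of $\Psi$ is}
\[\T_R=\{X\in\T_A\mid\T_A(X,R)=0\text{ and }\T_A(R[i],X)=0\text{ for }0\le i<d\}.\]
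Indeed, let $X\in\CM A$ have no projective summand, and let $S$ be simple. We have $\Hom(S[i],A)=0$ for $i\ne d-1$. A non-zero map $X\to S$ or $S[d-1]\to X$ that factors through $\add A$ would split off a projective summand of $X$, by \cite[Lemma 1.4]{J1}. So the Hom spaces defining $\T_R$ agree with those in $\Db(A)$. The remaining conditions defining $\mathcal Z$ hold for degree reasons. Hence $X\in\mathcal Z$ if and only if $X\in\T_R$.

Applying $\T_A(-,\Psi N)$ to \eqref{eq:shift} now gives
\begin{equation}\label{eq:compare}
\T_{A'}(M[i],N)\cong\T_A((\Psi M)[i],\Psi N)\qquad(0\le i<d).
\end{equation}
Let $C\supset R$ be a configuration in $\T_A$. Then $C\setminus R\subset\T_R$, so $C\setminus R=\Psi C'$ for some set $C'$. By \eqref{eq:compare}, $C'$ satisfies (C1) and (C2). It also satisfies (C3), because an element of $C$ that verifies (C3) for $\Psi N$ cannot lie in $R$. If a stable SMC $\mathcal L'$ lifts $C'$, then $R\cup\iota\mathcal L'$ is a stable SMC lifting $C$.
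\end{proof}

\subsection{Proofs of Theorem \ref{Thm:lift} and Corollary \ref{Cor:C}}

\begin{proof}[Proof of Theorem \ref{Thm:lift}]
We use induction on the number of simple modules, and we may assume that $A$ is basic and connected. The set of liftable configurations is closed under $[\pm1]$ and $\tau^{\pm1}$, since shifts and $\nu^{\pm1}$ preserve stable SMCs.

Suppose that $C$ is liftable and that $R=C\cap C'$ is non-empty. Replacing $A$ by a derived equivalent dg algebra, we may assume that $C$ is the set of simple modules. The set $R$ is $\theta$-stable by Proposition \ref{Prop:Jin}(4). The dg algebra $A'$ of Proposition \ref{Prop:red} is representation-finite and has fewer simple modules. So $C'$ is liftable by induction.

Let $\Z\Delta/G$ be the AR quiver of $\T_A$, and put $H=\langle G,F\rangle$. The configurations in $\T_A$ are the images of the $H$-stable configurations in $\DD$. We have just shown that liftability passes between linked ones. The set of simple modules is liftable, so Proposition \ref{Prop:link} finishes the proof.
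\end{proof}

\begin{Cor}\label{Cor:derived}
The three conditions of Corollary \ref{Cor:C} are equivalent.
\end{Cor}

\begin{proof}
We may assume that $A$ and $B$ are basic. Clearly (1) implies (2).

Standardness depends only on the additive category. So does the translation quiver: use \eqref{eq:mesh} if $\Delta\neq A_1$, and the number of indecomposables if $\Delta=A_1$. Hence (2) implies (3).

Assume (3). As in the proof of Theorem \ref{Thm:class}, there is a quasi-equivalence $\T_B\simeq\T_A$. Let $C$ be the image of the simple $B$-modules. By Theorem \ref{Thm:lift}, $C$ lifts to a stable SMC. This is the set of simple modules of a basic $d$-self-injective dg algebra $B'$ that is derived equivalent to $A$. Both $B$ and $B'$ realize $(\T_A,C)$, so they are quasi-isomorphic by Proposition \ref{Prop:real}.
\end{proof}

\end{document}
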